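\documentclass[11pt,oneside]{amsart}
\usepackage{geometry,amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sc}{\mathbb{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HK}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nn}{\mathfrak{n}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
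\DeclareMathOperator{\pr}{pr}

\title[Traces and stable realizability]{Boij-S\"oderberg Theory for Grassmannians:\\ Traces and Stable Realizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Boij-S\"oderberg cone of the Grassmannian is spanned by the Betti tables of $GL_k$-equivariant Cohen-Macaulay modules supported on the rank-deficient $k\times n$ matrices. It has been described for $k=1$ and for $k=n$. We prove two classification theorems that hold for all $2\le k\le n$.

First, we replace each representation in a Betti table by the trace of a positive diagonal matrix, and determine the resulting closed cone. Every table decomposes uniquely along a chain of explicit pure tables. This decomposition also holds for all multigraded Cohen-Macaulay modules over a standard graded polynomial ring.

Second, we determine, up to its boundary, the cone of tables that become realizable after tensoring with a representation, a problem raised by Ford and Levinson. Both classifications rest on a new family of equivariant resolutions, obtained from Kostant's theorem.
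\end{abstract}

\maketitle

\section{Introduction}

\subsection{Boij-S\"oderberg theory}
A \textbf{degree sequence} of length $s$ is a sequence of integers $d=(d_0<\dots<d_s)$. Degree sequences of a given length are ordered termwise. We put
\[\eta_i(d)=\prod_{j\ne i}|d_i-d_j|^{-1}.\]
The \textbf{pure table} of type $d$ has the entry $\eta_i(d)$ in position $(i,d_i)$, and zeros elsewhere. Boij and S\"oderberg \cite{BS08} conjectured, and Eisenbud and Schreyer \cite{ES09} proved, that the Betti table of a graded Cohen-Macaulay module is uniquely a positive combination of a chain of pure tables. Conversely, a multiple of each pure table comes from a module \cite{EFW11,ES09}.

It has been difficult to carry this picture over to modules with more symmetry than a single grading. For finite-length modules, Sam and Weyman \cite{SW11} proposed an equivariant form in which the positive coefficients become ratios of characters. The finely graded case was studied in \cite{Fl10,BF11}, and already in two variables its cone has many non-pure extremal rays \cite{BEK13}. For toric varieties, Eisenbud and Erman \cite{EE17} constructed a pairing that gives necessary conditions on Betti tables.

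\subsection{Grassmannian Boij-S\"oderberg theory}
Fix complex vector spaces $V$ and $W$ of dimensions $2\le k\le n$, and set
\[R=\Sym(V\otimes W^*),\qquad c=n-k+1.\]
The rank-deficient matrices have codimension $c$ in $\operatorname{Spec}R=\Hom(V,W)$. Following Ford and Levinson \cite{FL18}, the \textbf{modules of interest} are the finitely generated $GL(V)$-equivariant Cohen-Macaulay modules having this locus as their support. For such a module $M$, let $\beta_{i,\lambda}(M)$ be the multiplicity of $\Sc_\lambda(V)$ in $\Tor_i^R(M,\C)$. We write $BS_{k,n}$ for the real cone spanned by these tables.

Ford, Levinson and Sam \cite{FLS18} determined $BS_{k,k}$. For general $n$, Ford and Levinson found linear equations satisfied by $BS_{k,n}$, the equivariant Herzog-K\"uhl equations, together with inequalities coming from sheaves on the Grassmannian. They also realized some families of tables for $(k,n)=(2,3)$. Their last example is a non-realizable table that becomes realizable when tensored with $V$, and they proposed the study of such \emph{stably realizable} tables \cite[\S6]{FL18}. We know of no published classification, stable or otherwise, for any pair $1<k<n$.

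An \textbf{equivariant table} will mean any finitely supported real array $(\beta_{i,\lambda})$ with $0\le i\le c$. We record it by its characters
\[\beta_{i,j}(t)=\sum_{|\lambda|=j}\beta_{i,\lambda}\,s_\lambda(t),\qquad \beta_i(t)=\sum_j\beta_{i,j}(t),\]
where $s_\lambda$ is the Schur polynomial in $t=(t_1,\dots,t_k)$. Tensoring with a representation multiplies every $\beta_i$ by its character. We write $\HK$ for the space of equivariant tables that satisfy the Herzog-K\"uhl equations.

\subsection{Results of this paper}

\subsubsection{The cone of trace tables}
For $t\in\R_{>0}^k$, we call the real array $(\beta_{i,j}(t))$ the \textbf{trace table} of $\beta$ at $t$. The trace tables together determine $\beta$. At $\one=(1,\dots,1)$ we get the ordinary graded Betti table.

\begin{definition}\label{def:pure}
Fix $0<a<b$. For a degree sequence $d$ of length $c$ and $0\le m\le c$, the \textbf{pure table} $\pi(d,m)$ has positive entries $\pi_i$ in the positions $(i,d_i)$ and no others. It is determined up to scale by the condition
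\[(1-az)^m(1-bz)^{c-m}\quad\text{divides}\quad \sum_i(-1)^i\pi_iz^{d_i}.\]
We give the pairs $(d,m)$ the product order.
\end{definition}

\begin{theorem}[The cone of trace tables]\label{thm:trace}
Let $t\in\R^k_{>0}$, and suppose that $a=\min t$ is less than $b=\max t$.
\begin{itemize}
\item[(i)] The trace table at $t$ of any element of $BS_{k,n}$ is, in exactly one way, a positive combination of tables $\pi(d,m)$ whose indices form a chain.
\item[(ii)] Each $\pi(d,m)$ is a limit of such trace tables, all supported on one finite set of positions.
\end{itemize}
Thus the closed cone of trace tables is the support of a simplicial fan, whose rays are the $\pi(d,m)$ and whose cones correspond to chains.
\end{theorem}

Only the extreme coordinates of $t$ appear in the answer. We prove (i) for every Cohen-Macaulay module with a torus action, with no condition on its support (Theorem \ref{thm:weighted}). In particular it holds over the Cox ring of any product of projective spaces. The facets of the cone are given in Section \ref{subsec:ineq}.

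\begin{example}\label{ex:diamond}
For $(k,n)=(2,3)$, Ford and Levinson realize the table
\[(\beta_0,\beta_1,\beta_2)=(3s_1,\ s_2+9s_{11},\ 3s_{21}).\]
Its degree sequence is $(1,2,3)$, and its trace table at $t=(a,b)$ decomposes as
\[2a\,(1,\,2b,\,b^2)+(a+b)\,(1,\,a+b,\,ab)+2b\,(1,\,2a,\,a^2).\]
\end{example}

\subsubsection{Stably realizable tables}
Let $\Lambda$ be the ring of real symmetric Laurent polynomials in $t$, and let $\Lambda_+$ consist of the nonnegative combinations of the $s_\lambda$. A table $\beta$ is \textbf{stably realizable} if $g\beta\in BS_{k,n}$ for some nonzero $g\in\Lambda_+$. When $\beta\neq0$ has rational entries, this says that $\beta$ tensored with an actual representation is the Betti table of an actual module, since a feasible rational linear program has a rational solution.

To state the answer, put $\mult(\beta)=\sum_{i,j}(-1)^{c-i}j^c\beta_{i,j}(\one)$. We need two kinds of cones from the ordinary theory:
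\begin{itemize}
\item For $0<\tau\le1$, let $C(\tau)\subset\R^{c+1}$ be the closed cone spanned by the vectors
\[\big(\tau^{d_0}\eta_0(d),\dots,\tau^{d_s}\eta_s(d),0,\dots,0\big),\qquad d\text{ of any length }0\le s\le c.\]
\item Let $C_*\subset\R^{c+2}$ be the closed cone spanned by the vectors $(\eta_0(d),\dots,\eta_c(d),1)$, for $d$ of length $c$.
\end{itemize}

\begin{definition}\label{def:adm}
A table $\beta\in\HK$ is \textbf{admissible} if the following hold for all $t\in\R_{>0}^k$:
\begin{enumerate}
\item $\beta_i(t)\ge0$ for all $i$;
\item $(\beta_0(t),\dots,\beta_c(t))\in C(\max t)$ whenever $\max t\le1$;
\item $(\beta_c(t),\dots,\beta_0(t))\in C(1/\min t)$ whenever $\min t\ge1$;
\item $(\beta_0(\one),\dots,\beta_c(\one),\mult\beta)\in C_*$.
\end{enumerate}
\end{definition}

As usual, we compare cones in finite windows. Let $\Delta\subset\R^k$ be the convex hull of the standard basis. For an $S_k$-stable lattice polytope $\Gamma$, let $\HK_\Gamma\subset\HK$ consist of the tables supported on the pairs $(i,\lambda)$ with $\lambda\in\Gamma+2i\Delta$.

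\begin{theorem}[The stable cone]\label{thm:stable}
\leavevmode
\begin{itemize}
\item[(i)] Every stably realizable table is admissible.
\item[(ii)] There is an $S_k$-stable lattice polytope $\Gamma_0$ with the following property. For every $S_k$-stable lattice polytope $\Gamma$, the admissible tables in $\HK_{\Gamma_0+\Gamma}$ form a closed convex cone with nonempty interior, and every interior point is stably realizable.
\end{itemize}
\end{theorem}

These windows exhaust $\HK$. So a table is admissible if and only if it is a limit of stably realizable tables with bounded support.

\begin{example}
For $n=k$, admissibility says that $\beta_0$ and $\beta_1$ are nonnegative functions, that $\beta_0(\one)=\beta_1(\one)\le\mult\beta$, and that
\[\beta_1(t)\le(\max t)\,\beta_0(t)\ \text{ if }\max t\le1,\qquad \beta_1(t)\ge(\min t)\,\beta_0(t)\ \text{ if }\min t\ge1.\]
This case is analogous to the criteria for catalytic stochastic domination in \cite{AN09,Fr20}.
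\end{example}

\subsubsection{Two families of resolutions}
For a set $x$ of $k$ integers, write $\Sc[x]=\Sc_\lambda(V)$, where $\lambda+(k-1,\dots,1,0)$ lists $x$ in decreasing order.

\begin{theorem}\label{thm:families}
There are modules of interest whose minimal resolutions $F_\bullet$ have the following forms.
\begin{itemize}
\item[(i)] \emph{(Simple resolutions.)} Let $Y$ be a set of $k-1$ integers, and $d$ a degree sequence of length $c$ disjoint from $Y$. Then $F_i$ is a sum of copies of $\Sc[Y\cup\{d_i\}]\otimes R$, and the ranks of the $F_i$ are proportional to the $\eta_i(d)$.
\item[(ii)] \emph{(Mixed resolutions.)} Let $m+r=c$, $0\le p_0<\dots<p_r$ and $q_0>\dots>q_m\ge0$. Then
\[F_s=\bigoplus_{i+j=s}\big(\Sym^{p_j}V\otimes\Sym^{q_i}V^*\big)^{\oplus\mu_{ij}}\otimes R.\]
Here $\mu_{ij}$ is proportional to the product of the positive differences between elements of $E\setminus\{-q_i-1,\ p_j+k-1\}$, where
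\[E=\{-q_i-1\}_{0\le i\le m}\ \cup\ \{0,\dots,k-2\}\ \cup\ \{p_j+k-1\}_{0\le j\le r}.\]
\end{itemize}
\end{theorem}

Part (i) is a direct application of the method of \cite[\S4]{FLS18}, and for $2\times3$ matrices it is stated in \cite[\S6]{FL18}. Part (ii) is the new ingredient. Its smallest case with $m,r>0$ is Example \ref{ex:diamond}, up to a twist. Our proof of Theorem \ref{thm:stable}(ii) uses no other modules: for every interior admissible table $\beta$, some $g\beta$ with $0\ne g\in\Lambda_+$ is a $\Lambda_+$-combination of simple and mixed tables.

\begin{remark}
We do not determine $BS_{k,n}$ itself, and we do not decide which tables on the boundary of the admissible cone are stably realizable.
\end{remark}

\subsection{Structure of the paper}
Section \ref{sec:background} collects the results that we quote. We prove Theorem \ref{thm:trace}(i) in Section \ref{sec:decomp}, Theorem \ref{thm:families} in Section \ref{sec:families}, and Theorem \ref{thm:trace}(ii) in Section \ref{sec:rays}. Section \ref{sec:stable} proves Theorem \ref{thm:stable}, and does not depend on Section \ref{sec:rays}.

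\section{Background}\label{sec:background}

\subsection{Modules of interest}
Let $X=\Hom(V,W)$. Suppose a nonzero minimal complex of equivariant free modules lies in homological degrees $0,\dots,c$ and is exact at every injective $\varphi\in X$. By the acyclicity lemma of Peskine and Szpiro, it resolves a module of interest.

The modules of interest are closed under extensions, under tensoring with representations, and under the duality $M\mapsto\Ext^c_R(M,R)$. Duality replaces $\beta_i(t)$ by $\beta_{c-i}(t^{-1})$.

Let $I$ be the kernel of the surjection $\Lambda\to K(Gr(k,W))_\R$. By \cite[\S3]{FL18}, it has codimension $\binom nk$, it is spanned by classes of modules supported on the rank-deficient locus, and
\[\HK=\Big\{\beta\in\Lambda^{c+1}: K_\beta:=\sum_i(-1)^i\beta_i\in I\Big\}.\]
Classes of rank zero on the Grassmannian are nilpotent. Hence $I$ contains a power of the maximal ideal $\nn\subset\Lambda$ of the point $\one$. For $\beta\in\HK$, the Laurent polynomial $K_\beta(z,\dots,z)$ vanishes to order at least $c$ at $z=1$. It follows that $\mult(g\beta)=g(\one)\mult(\beta)$ for $g\in\Lambda$.

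\subsection{Representation theory}
We use the following facts.

\smallskip\noindent\textbf{Bott's theorem} \cite[Cor.\ 4.1.9]{We03}. Let $\mathcal R$ and $\mathcal Q$ be the tautological sub- and quotient bundles on a Grassmannian of $V$. Let $x=(\alpha,\alpha')+(k-1,\dots,0)$. If $x$ has a repeated entry, then $\Sc_\alpha\mathcal Q\otimes\Sc_{\alpha'}\mathcal R$ has no cohomology. Otherwise its only cohomology is $\Sc[x]$, in degree $\#\{i<j:x_i<x_j\}$.

\smallskip\noindent\textbf{Supernatural bundles} \cite[\S6]{ES09}. For any set $D$ of $s$ integers, there is a $GL_{s+1}$-equivariant bundle $\mathcal F_D$ on $\PP^s$ with the following property. For $j\in D$, the twist $\mathcal F_D(-j)$ has no cohomology. For $j\notin D$, it has cohomology exactly in degree $\#\{z\in D:z<j\}$.

\smallskip\noindent\textbf{Equivariant pure resolutions} \cite[\S3]{EFW11}, \cite[\S2]{SW11}. For $d$ of length $s$, there is a $GL_s$-equivariant finite-length module over $\Sym(\C^s)$ whose $i$-th syzygies are generated in degree $d_i$ by $\Sc_{\alpha(i)}(\C^s)$. The partition $\alpha(i)$ is obtained from $\alpha(i-1)$ by adding $d_i-d_{i-1}$ boxes to row $i$. We call this the \textbf{Pieri module} of type $d$.

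\smallskip\noindent\textbf{Kostant's theorem} \cite{Ko61}, for $k=2$. Let $E=\{e_0<\dots<e_{n+1}\}$. The irreducible representation of $GL(V\oplus W)$ with $\rho$-shifted highest weight $E$ is a finite-length $R$-module $Q_E$, through the abelian Lie subalgebra $V\otimes W^*$. We have
\[\Tor^R_s(Q_E,\C)=\bigoplus_{i<j,\ i+j=s+1}\Sc[\{e_i,e_j\}]\otimes W_{ij}.\]
Here $W_{ij}$ is, up to a determinant twist, the irreducible representation of $GL(W)$ with $\rho$-shifted highest weight $E\setminus\{e_i,e_j\}$.

\smallskip
Finally, let $h_j$ be the character of $\Sym^jV$. For nonzero $t\in\R^k_{\ge0}$ with $\max t=b$,
\begin{equation}\label{eq:h}
b\ \le\ \frac{h_{j+1}(t)}{h_j(t)}\ \le\ b\,\frac{j+k}{j+1}.
\end{equation}
The lower bound is clear. The upper bound follows from $(j+1)h_{j+1}=\sum_{|\alpha|=j}t^\alpha\sum_l(\alpha_l+1)t_l$.

\section{The decomposition of trace tables}\label{sec:decomp}

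\subsection{Weighted modules}
A \textbf{weighted} vector space is one graded by the multiplicative group $\R_{>0}$. Its \textbf{mass} is $\|T\|=\sum_w w\dim T_w\in[0,\infty]$. Mass is additive in exact sequences and multiplicative in tensor products. We write $\chi$ for alternating sums of masses.

Fix $0<a<b$. Let $S=\C[x_1,x_2,\dots]$ be a standard graded polynomial ring in finitely many variables, where $x_l$ has weight $w_l\in[a,b]$. For a finitely generated module $M$ graded by both degree and weight, the \textbf{weighted Betti table} is $\beta_{i,j}=\|\Tor_i^S(M,\C)_j\|$. A trace table is the special case in which a torus weight $\alpha$ is given the weight $t^\alpha$.

For example, take $c$ variables, $m$ of weight $a$ and $c-m$ of weight $b$. The Pieri module of type $d$ has finite length, so its weighted Betti table is $\pi(d,m)$. By Descartes' rule of signs, a nonzero Laurent polynomial with at most $s+1$ terms has at most $s$ positive roots. This shows that $\pi(d,m)$ is unique up to scale, and that its polynomial has exactly the $c$ positive roots prescribed in Definition \ref{def:pure}.

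\begin{theorem}\label{thm:weighted}
Let $\beta$ be a nonnegative combination of weighted Betti tables of Cohen-Macaulay modules of codimension $c\ge1$. Then $\beta$ is uniquely a positive combination of a chain of tables $\pi(d,m)$.
\end{theorem}

This contains Theorem \ref{thm:trace}(i). The outline of the proof is that of \cite{BS08,ES09}: we identify the boundary facets of the fan, and prove their positivity using supernatural bundles. The new step is to split the pairing into two local contributions, one for each extreme weight.

\subsection{A complex on projective space}\label{subsec:complex}
Assume for now that $a<w_l<b$ for all $l$. Let $M$ be Cohen-Macaulay of codimension $c$, with minimal resolution $F_\bullet$. Choose $p,q\ge0$, not both zero, and let
\[S'=\C[u_1,\dots,u_p,v_1,\dots,v_q],\qquad \PP=\operatorname{Proj}S',\]
where each $u_\alpha$ has weight $b$ and each $v_\gamma$ has weight $a$. Let $Z=\{u=0\}\subset\PP$ and $U=\PP\setminus Z$.

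Let $N=\C[\xi_{l\alpha},\theta_{l\gamma}]$, placed in degree zero, where $\xi_{l\alpha}$ has weight $w_l/b$ and $\theta_{l\gamma}$ has weight $a/w_l$. These weights are less than $1$, so $\|N\|<\infty$. We let $S$ act on $N\otimes S'$ by the commuting operators
\begin{equation}\label{eq:action}
x_l\ \longmapsto\ \sum_\alpha u_\alpha\,\xi_{l\alpha}+\sum_\gamma v_\gamma\,\frac{\partial}{\partial\theta_{l\gamma}},
\end{equation}
which have degree $1$ and weight $w_l$. Then $G=F_\bullet\otimes_S(N\otimes S')$ is a complex of free $S'$-modules. For a $GL_{p+q}$-equivariant bundle $\mathcal F$ on $\PP$, put $\mathcal C=\widetilde G\otimes\mathcal F$.

We index hypercohomology homologically. Thus $H_h$, $H_h^U$ and $H_h^Z$ denote the $(-h)$-th hypercohomology of $\mathcal C$ on $\PP$, on $U$, and with support in $Z$. They fit in an exact sequence
\begin{equation}\label{eq:les}
\cdots\to H_{h+1}^U\to H_h^Z\to H_h\to H_h^U\to H^Z_{h-1}\to\cdots.
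\end{equation}

Let $\mathcal E(p,q)$ be the space of functions $f=f_b+f_a$, where $f_b(j)=P(j)b^{-j}$ and $f_a(j)=Q(j)a^{-j}$ for polynomials with $\deg P<p$ and $\deg Q<q$. By Rolle's theorem, a nonzero element has fewer than $p+q$ real zeros.

\begin{lemma}\label{lem:key}
\leavevmode
\begin{itemize}
\item[(i)] $H_h^U=0$ for $h>0$, and $H_h^Z=0$ for $h\le c-p-q$.
\item[(ii)] The function $f(j)=\chi(\PP,\mathcal F(-j))$ lies in $\mathcal E(p,q)$. All terms of \eqref{eq:les} have finite mass, and
\[\chi(H^U)=\|N\|\sum_{i,j}(-1)^i\beta_{i,j}f_b(j),\qquad \chi(H^Z)=\|N\|\sum_{i,j}(-1)^i\beta_{i,j}f_a(j).\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) On the chart $u_\alpha=1$, the operator \eqref{eq:action} is $\xi_{l\alpha}$ plus an operator not involving the variables $\xi_{\bullet\alpha}$. Filtering by degree in those variables shows that $N\otimes\OO$ is free over $S$ on this chart. So $\mathcal C|_U$ resolves a sheaf, which gives the first claim.

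The sheaf $\OO$ has a single local cohomology sheaf $\mathcal L$ along $Z$, in cohomological degree $p$, and the $u_\alpha$ act locally nilpotently on it. On the chart $v_\gamma=1$, write $N\otimes\mathcal L=\C[\theta_{\bullet\gamma}]\otimes N'$. Then $x_l$ acts as $\partial/\partial\theta_{l\gamma}+y_l$, where the $y_l$ are commuting, locally nilpotent operators on $N'$. Conjugating by $\exp(\sum_l\theta_{l\gamma}y_l)$ removes the $y_l$. So on this chart $N\otimes\mathcal L$ is a direct sum of copies of the graded dual $S^\vee$.

Now $\Tor_i^S(M,S^\vee)=\Ext^i_S(M,S)^\vee$ vanishes for $i\ne c$. Hence $\mathcal C\otimes\mathcal L$ has a single homology sheaf, in degree $c$. That sheaf is supported on $Z$, which is covered by $q$ charts. Therefore $H^Z_h=0$ unless $h\ge c-p-(q-1)$.

(ii) Grading by degree in $v$ on $U$, and by degree in $u$ along $Z$, gives
\begin{equation}\label{eq:local}
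\begin{split}
\chi(U,\OO(-j))&=b^{-j}\sum_{s\ge0}\binom{s+q-1}{s}\Big(\frac ab\Big)^{s}\binom{p-1-j-s}{p-1},\\
\chi_Z(\OO(-j))&=(-1)^pa^{-j}\sum_{s\ge0}\binom{s+p-1}{s}\Big(\frac ab\Big)^{p+s}\binom{p+q-1-j+s}{q-1}.
\end{split}
\end{equation}
The last factor in each sum is a Hilbert polynomial of $\PP^{p-1}$ or $\PP^{q-1}$, and is zero if that space is empty. Since $a<b$, the masses involved are finite. The two sums are polynomials in $j$ of degrees less than $p$ and $q$. A finite weighted resolution of $\mathcal F$ by sums of line bundles extends these statements to $\mathcal F$. Summing over the terms of $\mathcal C$ gives (ii).
\end{proof}

\subsection{The inequalities}\label{subsec:ineq}
We attach data $(p,q,D,d^-,d^+)$ to a pair $(d,m)$ in two ways.
\begin{itemize}
\item \textbf{Type I.} Put $(p,q)=(c-m+1,m+1)$, $D=\{d_0,\dots,d_c\}$ and $d^-=d^+=d$.
\item \textbf{Type II.} Suppose $d_{l+1}=d_l+2$. Put $(p,q)=(c-m,m)$ and $D=\{d_i:i\ne l,l+1\}$. Obtain $d^-$ from $d$ by lowering $d_{l+1}$ by one, and $d^+$ by raising $d_l$ by one.
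\end{itemize}
In both cases $|D|=p+q-1$. Call a position $(i,j)$ \textbf{low} if $j\le d_i^-$, and \textbf{high} otherwise.

\begin{proposition}\label{prop:ineq}
For data of either type, there is a nonzero $f\in\mathcal E(p,q)$ vanishing on $D$ such that
\[\Psi(\beta):=\sum_{(i,j)\ \mathrm{low}}(-1)^i\beta_{i,j}f_b(j)\ -\sum_{(i,j)\ \mathrm{high}}(-1)^i\beta_{i,j}f_a(j)\ \ge\ 0\]
for the weighted Betti table $\beta$ of every Cohen-Macaulay module of codimension $c$.
\end{proposition}

\begin{proof}
We will give an $f$ that works for all weights strictly between $a$ and $b$. This is enough: apply that statement to slightly larger intervals, normalize the coefficient vectors of the resulting functions, and pass to a convergent subsequence.

Take $\mathcal F=\mathcal F_D$ and $f(j)=\chi(\PP,\mathcal F(-j))$. Filter $\mathcal C$ by the degrees $j$ of the generators of $F_\bullet$. By minimality, the graded pieces have zero differential. In the first page $T$ of the associated spectral sequence, position $(i,j)$ contributes a space of mass $\|N\|\beta_{i,j}|f(j)|$, in homological degree
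\[h(i,j)=i-\#\{z\in D:z<j\}.\]
Positions with $j\in D$ contribute nothing, and we ignore them. Every differential strictly lowers $j$. By Lemma \ref{lem:key}(ii),
\[\|N\|\Psi(\beta)=\chi(T^{\rm low})-\chi(H^Z).\]
Let $\rho_h$ be the total mass of the images of all differentials from degree $h$ to degree $h-1$. Then $\|T_h\|=\|H_h\|+\rho_h+\rho_{h+1}$. By Lemma \ref{lem:key}(i) and \eqref{eq:les}, the map $H^Z_h\to H_h$ is bijective for $h\ge1$ and injective for $h=0$.

\emph{Type I.} Low positions have $h\ge0$ and high positions have $h\le-1$. Also $H_h^Z=0$ for $h\le-2$. Therefore
\[\|N\|\Psi(\beta)=\rho_0+\big(\|H_0\|-\|H_0^Z\|\big)+\|H^Z_{-1}\|\ \ge\ 0.\]

\emph{Type II.} Low positions have $h\ge0$ and high positions have $h\le1$. Also $H^Z_h=0$ for $h\le0$. Therefore
\[\|N\|\Psi(\beta)=\|T_0^{\rm low}\|+\|T_1^{\rm high}\|-\rho_1.\]
A low position with $h=1$ has $i\le l+1$, so $j\le d_l+1$. A high position with $h=0$ has $i\ge l$, so $j\ge d_l+1$. No differential can go from the first kind to the second. Thus each differential counted by $\rho_1$ has a high source or a low target, and $\rho_1\le\|T_0^{\rm low}\|+\|T_1^{\rm high}\|$.
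\end{proof}

\begin{lemma}\label{lem:vanish}
The functional $\Psi$ vanishes on $\pi(d',m')$ if $d'\le d^-$ and $m'\le c-p$, and also if $d'\ge d^+$ and $m'\ge q$. It does not vanish on $\pi(d,m)$.
\end{lemma}

\begin{proof}
In the first case all positions are low, and the polynomial of $\pi(d',m')$ vanishes to order at least $p$ at $1/b$. In the second case each position is high, or has $j\in D$ and hence $f_b(j)=-f_a(j)$. Here the polynomial vanishes to order at least $q$ at $1/a$.

In Type I, $\Psi(\pi(d,m))=\sum(-1)^i\pi_iP(d_i)b^{-d_i}$. Since $f$ has $c+1$ zeros, $P$ has degree exactly $c-m$. This is the exact order of the root $1/b$, so the sum is nonzero. In Type II, $\Psi(\pi(d,m))=\pm\pi_{l+1}f(d_{l+1})$, and $f$ has no zeros outside $D$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:weighted}}
\emph{Uniqueness.} Suppose two different decompositions exist. After cancelling, we have an equality between positive combinations of two disjoint nonempty chains. Their least elements have the same degree sequence, because it records the lowest nonzero position for each $i$. Call these elements $(d,m)$ and $(d,m')$, with $m<m'$.

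Divide the polynomial $\sum(-1)^i\beta_{i,j}z^j$ of the common table by $(1-az)^m$, and evaluate at $1/a$. The second chain gives zero. In the first chain, terms with second index $m$ give nonzero values of sign $(-1)^{c-m}$, and the other terms give zero. This is a contradiction. It follows that chains are linearly independent, and that their cones form a simplicial fan.

\emph{Existence.} Choose degree sequences $\underline d\le\overline d$ so that $\beta$ lies in the space $\mathbb W$ of tables supported on $\underline d_i\le j\le\overline d_i$. Maximal chains in the lattice $[\underline d,\overline d]\times\{0,\dots,c\}$ have $\dim\mathbb W$ elements, so their cones are full-dimensional.

Delete an element $y$ from a maximal chain. If the remaining chain has two completions, the two cones lie on opposite sides of their common facet, since their interiors are disjoint. Otherwise we call the facet \emph{exterior}, and one of the following holds.
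\begin{itemize}
\item The one or two steps adjacent to $y$ all raise the same $d_i$. Then a coordinate function vanishes on the facet.
\item These steps all raise $m$. Then the Type I functional of $y$ vanishes on the facet.
\item The steps before and after $y$ are $d^-\to d\to d^+$ for Type II data. Then the corresponding functional vanishes on the facet.
\end{itemize}
The last two cases use Lemma \ref{lem:vanish}. Each of these functionals is nonzero on $\mathbb W$. By Proposition \ref{prop:ineq}, each is nonnegative on $\beta$ and on every $\pi(d,m)$.

Take a general point $\beta'$ in the interior of a maximal cone. The functionals are all positive at $\beta'$, so the half-open segment $[\beta',\beta)$ meets no exterior facet. By generality it meets no cone of codimension two or more. Its intersection with the support of the fan is therefore both open and closed in the segment. So the segment, and hence $\beta$, lies in the support of the fan. \qed

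\section{Two families of resolutions}\label{sec:families}

We now prove Theorem \ref{thm:families}. Let $\ell\subset V\otimes\OO$ be the tautological line bundle on $\PP(V)$.

\subsection{Simple resolutions}
The set $Y\cup d$ has $n+1$ elements. Take the resolution of the Pieri module of this type over $\Sym(W^*)$, and substitute the vector $\varphi|_\ell$ for the variables. This gives a complex on $\PP(V)\times X$ whose terms are sums of copies of $\ell^{e}$, for $e\in Y\cup d$. It is exact wherever $\varphi(\ell)\ne0$.

Tensor with $\Sc_\alpha(V/\ell)$, where $\alpha+(k-1,\dots,1)$ lists $Y$, and take the derived pushforward to $X$. The differentials vanish at $\varphi=0$. By base change, the generators of the resulting minimal free complex are the cohomology groups of the individual terms.

By Bott's theorem, the terms with $e\in Y$ contribute nothing. The term with $e=d_i$ sits in position $i+\#\{y\in Y:y<d_i\}$, and has cohomology $\Sc[Y\cup\{d_i\}]$ in degree $\#\{y\in Y:y<d_i\}$. It therefore contributes in position $i$. So the complex has length $c$, and it resolves a module of interest. The $i$-th multiplicity is proportional to $\eta_i(d)\prod_{y\in Y}|d_i-y|^{-1}$, while $\dim\Sc[Y\cup\{d_i\}]$ is proportional to $\prod_{y\in Y}|d_i-y|$. This proves (i). \qed

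\medskip
Let $\bar s[x]$ be the character of $\Sc[x]$ divided by its dimension. We normalize the \textbf{simple table} $\beta[Y,d]$ by
\[\beta[Y,d]_i=\eta_i(d)\,\bar s[Y\cup\{d_i\}].\]
Then $\mult\beta[Y,d]=1$, and the dual of a simple table is simple. Taking $Y=\{0,\dots,k-2\}$ and shifting $d$ gives the \textbf{one-row tables}
\begin{equation}\label{eq:onerow}
\beta_i=\eta_i(d)\,\bar h_{d_i},\qquad\text{where }d_0\ge0\text{ and }\bar h_j=h_j/h_j(\one).
\end{equation}

\begin{lemma}\label{lem:span}
The simple tables span $\HK$ over $\R$.
\end{lemma}

\begin{proof}
Let a functional on $\Lambda^{c+1}$ vanish on all simple tables. Write $(-1)^ig_i(x)$ for its value on $\bar s[x]$ in position $i$. Fix $Y$. For each $d$, the $c+1$ points $(d_i,g_i(Y\cup\{d_i\}))$ lie on the graph of a polynomial of degree less than $c$. This polynomial does not change when we move a single $d_i$, so it is independent of $d$.

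Hence the $g_i$ are all equal to one function $g$, which has degree less than $c$ in each element of $x$ separately. For every $Y$, at least $c$ elements of $\{1,\dots,n\}$ lie outside $Y$. Interpolating one element at a time, we see that $g$ is determined by its values on subsets of $\{1,\dots,n\}$. So the span of the simple tables has codimension at most $\binom nk$, which is the codimension of $\HK$.
\end{proof}

\subsection{Mixed resolutions}
The set $E$ of Theorem \ref{thm:families}(ii) has $n+2$ elements and contains $0$.

\emph{Step 1: truncating Kostant's resolution.} In this step we replace $V$ by a two-dimensional space $V_2$, and keep $E$ as it is. Let $F'_\bullet$ be the minimal resolution of $Q_E$.

Given a line $\ell\subset V_2$, choose a complement $\ell'$, and grade every representation $T$ of $GL(V_2)$ by the one-parameter subgroup that scales $\ell'$. The associated increasing filtration does not depend on $\ell'$. In particular, the negative part defines a subbundle $T_{<0}\subset T\otimes\OO$ on $\PP(V_2)$. The matrix entries have degrees $0$ and $1$, so the differentials of $F'_\bullet$ preserve these filtrations. We obtain an equivariant complex of bundles $F'_{<0}$ on $\PP(V_2)\times\Hom(V_2,W)$.

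At a point $(\ell,\varphi)$, the associated graded complex of $F'_\bullet$ is the fiber of $F'_\bullet$ at the matrix that agrees with $\varphi$ on $\ell$ and vanishes on $\ell'$. Since $Q_E$ has finite length, this fiber is exact whenever $\varphi(\ell)\ne0$. Hence $F'_{<0}$ is exact at all such points.

Next we compute the cohomology of $T_{<0}\otimes\ell$ for $T=\Sc[\{x,y\}]$ with $x>y$. The degrees occurring in $T$ are $y,\dots,x-1$. If $y\ge0$, then $T_{<0}=0$. If $x\le0$, then $T_{<0}$ is a trivial bundle, and $T_{<0}\otimes\ell$ has no cohomology. If $x>0>y$, then
\[T_{<0}=\ell^{x}\otimes\Sym^{-y-1}V_2\otimes(\det V_2)^{y},\]
and the only cohomology is
\[H^1(T_{<0}\otimes\ell)=\Sym^{x-1}V_2\otimes\Sym^{-y-1}V_2^*.\]
Applying $R^1\pr_*$ to $F'_{<0}\otimes\ell$ therefore gives a minimal free complex $F''_\bullet$ that is exact at every injective $\varphi$. Its terms are indexed by the pairs $x>0>y$ in $E$, with the positions and multiplicities given by Kostant's theorem.

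\emph{Step 2: from $V_2$ to $V$.} Now let $V_2$ be the tautological subbundle on $Gr(2,V)$. Evaluate $F''_\bullet$ on $\varphi|_{V_2}$, tensor with $\det(V/V_2)^{-1}$, and push forward to $X$. The summands of $\Sym^{x-1}V_2\otimes\Sym^qV_2^*$ have highest weights $(x-1-s,\,s-q)$, for $0\le s\le\min(x-1,q)$. The corresponding sequences in Bott's theorem are
\[(k-2,\dots,1,\ x-s,\ s-q),\qquad\text{with }x-s\ge1\text{ and }s-q\le0.\]
Such a summand has no cohomology if $x-s\le k-2$. Otherwise its cohomology lies in degree $k-2$ and has highest weight $(x-k+1-s,0,\dots,0,s-q)$.

Thus the terms with $1\le x\le k-2$ disappear. The term with $x=p_j+k-1$ and $y=-q_i-1$ becomes $\Sym^{p_j}V\otimes\Sym^{q_i}V^*$. Its position in $F''_\bullet$ is $i+j+m+k-1$, and the Weyl dimension formula gives its multiplicity $\mu_{ij}$. After a shift, we have a minimal complex in degrees $0,\dots,c$ that is exact at every injective $\varphi$. This proves (ii). \qed

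\section{Realizing the extremal rays}\label{sec:rays}

In this section we prove Theorem \ref{thm:trace}(ii). Fix $t$ and $(d,m)$, and put $r=c-m$. We first find modules whose resolutions are close, in mass, to sums of Koszul complexes. We then combine them with a Pieri module.

\subsection{Linear resolutions}
Take the mixed resolution with $p_j=L+j$ and $q_i=L+m-i$, and tensor it with $V^{\otimes m}$. This gives a module of interest $M$ whose $i$-th syzygies are generated in degree $i$. As $L\to\infty$, the product formula gives $\mu_{ij}/\mu_{00}\to\binom mi\binom rj$. By \eqref{eq:h}, applied to $t$ and to $t^{-1}$, the table $\beta=\beta(M)$ satisfies
\begin{equation}\label{eq:linear}
\frac{1}{\beta_0(t)}\sum_i\beta_i(t)z^i\ \longrightarrow\ (1+az)^m(1+bz)^r.
\end{equation}

Choose $0<a'<a$ and $b'>b$. Apply Section \ref{subsec:complex} to $M$, using the interval $[a',b']$, with $(p,q)=(r,m)$ and $\mathcal F=\OO$. The complex $G$ is linear over the ring $S'$ in $c$ variables, with generators $T_i=\Tor_i^R(M,\C)\otimes N$. Call a quantity \textbf{small} if its ratio to $\|T_0\|$ tends to $0$ as $L\to\infty$ and $(a',b')\to(a,b)$.

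\begin{lemma}\label{lem:koszul}
The complex $G$ has a subcomplex $G'$ that is a direct sum of weighted Koszul complexes on the variables of $S'$, such that $G/G'$ is a free complex whose generators have small mass.
\end{lemma}

\begin{proof}
The coefficients of the $c$ variables in the differential make $\bigoplus T_i$ a module over an exterior algebra. Let $\Phi:T_c\to T_0$ be their product.

On $\PP=\PP^{c-1}$, only the terms $T_0\otimes\OO$ and $T_c\otimes\OO(-c)$ have cohomology. So $H_h=0$ for $h<0$, and $H_0$ is the cokernel of a map $T_c\to T_0$. This map is a nonzero multiple of $\Phi$. Indeed, this holds for the Koszul complex, which is exact on $\PP$, and every element of $T_c$ is the image of the top generator under a map from the Koszul complex. Hence $H_0=\coker\Phi$.

By Lemma \ref{lem:key}(i), $H^Z_h=0$ for $h\le0$ and $H^U_h=0$ for $h>0$. So \eqref{eq:les} shows that $H^U$ is concentrated in degree $0$, where it equals $H_0$. Therefore
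\[\|\coker\Phi\|=\chi(H^U)=\|N\|\sum_i(-1)^i\beta_i(t)f_{b'}(i).\]
By \eqref{eq:local}, $f_{b'}(i)$ converges to $P(i)b^{-i}$ with $\deg P<r$. The limit in \eqref{eq:linear} has an $r$-fold root at $-1/b$. It follows that $\|\coker\Phi\|$ is small.

Choose a weighted subspace of $T_c$ that maps isomorphically onto $\im\Phi$. The exterior submodule that it generates is free, because a map from a free exterior module is injective as soon as it is injective on the socle. Let $G'$ be the corresponding subcomplex. The masses of its generators are the coefficients of $\|\im\Phi\|(1+a'z)^m(1+b'z)^r$. Comparing with \eqref{eq:linear} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:trace}(ii)}
Let $P_d$ be the Pieri module of type $d$ over $S'$. It is bigraded by degree in $u$ and in $v$. We shift the bigrading so that an element has degree $\deg_u+\deg_v$ and weight $b'^{\deg_u}a'^{\deg_v}$.

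The homology of $G'\otimes_{S'}P_d$ is $\im\Phi\otimes\Tor^{S'}(\C,P_d)$, and $(G/G')\otimes_{S'}P_d$ has small mass. So the table
\begin{equation}\label{eq:approx}
\|H_i(G\otimes_{S'}P_d)_j\|\,/\,\|T_0\|
\end{equation}
converges to a positive multiple of $\pi(d,m)$. Its support lies in a finite set depending only on $d$. It remains to approximate \eqref{eq:approx} by trace tables of elements of $BS_{k,n}$.

We have $G\otimes_{S'}P_d=F_\bullet\otimes_RQ$, where $R$ acts on $Q=N\otimes P_d$ by \eqref{eq:action}. The variables $\xi$ span $r$ copies of $V\otimes W^*$, and the variables $\theta$ span $m$ copies of its dual. If we let $GL(V)$ act trivially on $P_d$, then $Q$ is an equivariant $R$-module. The action of $R$ preserves the two integers
\[s=\deg_\xi-\deg_u,\qquad s'=\deg_\theta+\deg_v.\]
So $Q$ is a direct sum of finite-length equivariant modules $Q_{s,s'}$. On $Q_{s,s'}$, the degree defined by the center of $GL(V)$ is $\deg_u+\deg_v+s-s'$, and mass is $b'^{-s}a'^{s'}$ times the trace of $t$.

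Let $M_{s,s'}=M\otimes_\C Q_{s,s'}$, where a variable $x$ acts by $x\otimes1-1\otimes x$. Filtering $Q_{s,s'}$ by degree exhibits $M_{s,s'}$ as an iterated extension of tensor products of $M$ with representations. So it is a module of interest, or zero. Moreover
\[\Tor^R_i(M_{s,s'},\C)\cong\Tor_i^R(M,Q_{s,s'}),\]
since both sides are computed by the Koszul complex of the operators $x\otimes1-1\otimes x$.

Tensoring $M_{s,s'}$ with a tensor power of $V$ or $V^*$ undoes the degree shift $s-s'$, and multiplies its trace table by a positive number. Thus \eqref{eq:approx} is a convergent series of trace tables of modules of interest, with positive coefficients. Its partial sums give the required approximations. \qed

\section{Stably realizable tables}\label{sec:stable}

\subsection{Proof of Theorem \ref{thm:stable}(i)}
A nonzero $g\in\Lambda_+$ is positive on $\R^k_{>0}$ and is a unit modulo $I$. So $g\beta$ is admissible if and only if $\beta$ is, and we may assume that $\beta=\beta(M)$. Condition (1) is clear, and (4) follows from the theorem of Eisenbud and Schreyer. Condition (3) is (2) for the dual module.

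For (2), apply Theorem \ref{thm:weighted} with $b=\max t$, and let $a\to0$. Only finitely many pairs $(d,m)$ occur. The $i$-th entry of $\pi(d,m)$ is the Schur polynomial $s_{\alpha(i)}$ evaluated at $c-m$ copies of $b$ and $m$ copies of $a$. Its order of vanishing at $a=0$ is the number of boxes in the last $m$ rows of $\alpha(i)$. This number is constant for $i\le c-m$, and larger for $i>c-m$.

Scale $\pi(d,m)$ so that its entries sum to $1$. Its limit is then supported in $i\le c-m$, and the polynomial of the limit is divisible by $(1-bz)^{c-m}$. So the entries of the limit are proportional to the generator of $C(b)$ indexed by $(d_0,\dots,d_{c-m})$. The coefficients in the decomposition stay bounded, and (2) follows. \qed

\subsection{A local-global principle}
We reduce Theorem \ref{thm:stable}(ii) to a statement at each point of a compactification of $\R^k_{>0}$. Arguments of this kind go back to Handelman \cite{Ha85}; see \cite{EMT03,BSS12} for versions that apply to modules.

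Let $A$ be the ring of fractions $f/g$ with $f\in\Lambda$ and $0\ne g\in\Lambda_+$, and let $A_+$ consist of those with $f\in\Lambda_+$. Let $B\subset A$ be the subring of functions that are bounded on $\R^k_{>0}$. Let $\Omega$ be the closure of the image of $\R_{>0}^k$ in $\R^B$. Then $\Omega$ is compact, and $B$ is dense in $C(\Omega)$ by the Stone-Weierstrass theorem.

\begin{lemma}\label{lem:polya}
An element of $B$ that is positive on $\Omega$ lies in $A_+$ and is a unit of $B$. Consequently, every maximal ideal of $B$ is the ideal $\mathfrak m_\omega$ of a point $\omega\in\Omega$.
\end{lemma}

\begin{proof}
We use Handelman's form of P\'olya's theorem (\cite[V.6]{Ha85}; see also \cite{BSTW25}). Suppose that the restriction of a Laurent polynomial $f$ to each face of its Newton polytope, including the whole polytope, is positive on $\R^k_{>0}$. The theorem gives a nonzero Laurent polynomial $h$ such that $h$ and $hf$ have nonnegative coefficients.

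If $f/g\in B$ is positive on $\Omega$, then $f$ lies between two positive multiples of $g$. So $f$ and $g$ have the same Newton polytope, and $f$ satisfies this hypothesis. Replace $h$ by the product of its $S_k$-conjugates. Multiplying further by a Schur polynomial with widely spaced parts puts both $hf$ and $hg$ in $\Lambda_+$, by the Weyl character formula (compare \cite[Prop.\ 4.6]{SW11}). This proves the first statement. An ideal with no common zero in $\Omega$ contains a sum of squares that is positive on $\Omega$, which gives the second.
\end{proof}

Put $\sigma=\sum t_l$ and $\nu=\sum(t_l+t_l^{-1})$. Then $\nu^{-1}\in B$ and $A=B[\nu]$. Define
\[H=\{\gamma\in A\HK:\ \gamma_i/\sigma^{2i}\in B\text{ for all }i\},\]
and embed $H$ in $B^{c+1}$ by the coordinates $\gamma_i/\sigma^{2i}$. The function $\vartheta=1-2k/\nu$ vanishes only at $\one\in\Omega$. Since $I$ contains a power of $\nn$, we have $H[\vartheta^{-1}]=B[\vartheta^{-1}]^{c+1}$. Also $H[\nu]=A\HK$ is finitely generated over $A$. As $\vartheta$ and $\nu^{-1}$ generate the unit ideal, $H$ is finitely generated over $B$. Its fibers $H(\omega)=H/\mathfrak m_\omega H$ are
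\[H(\omega)=\R^{c+1}\quad\text{for }\omega\ne\one,\qquad H(\one)=\HK/\nn\HK.\]

Let $\mathcal P\subset H$ be the set of elements $\gamma/\sum_i(\gamma_i/\sigma^{2i})$, where $\gamma$ runs over the simple and mixed tables. Let $\mathcal P(\omega)\subset H(\omega)$ be the closed cone spanned by the image of $\mathcal P$.

\begin{proposition}\label{prop:local}
For every $\omega\in\Omega$, the cone $\mathcal P(\omega)$ spans $H(\omega)$. It contains the image of $\beta/g$ whenever $\beta$ is admissible, $0\neq g\in\Lambda_+$ and $\beta/g\in H$.
\end{proposition}

We prove this in Sections \ref{subsec:away} and \ref{subsec:identity}. First we deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm:stable}(ii)]
By Proposition \ref{prop:local} and Nakayama's lemma, a finite subset $\mathcal P_0\subset\mathcal P$ generates $H$. Suppose that the image of $\gamma\in H$ is interior to $\mathcal P(\omega)$ for every $\omega$. We claim that $\gamma$ is an $A_+$-combination of $\mathcal P$.

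At a given $\omega$, the image of $\gamma$ is a strictly positive combination of a finite subset of $\mathcal P$ containing $\mathcal P_0$. The error lies in $\mathfrak m_\omega H$, and can be absorbed into the coefficients of $\mathcal P_0$. This expresses $\gamma$ as a $B$-combination whose coefficients are positive near $\omega$. By compactness, there is a single finite set $\mathcal P_1\supset\mathcal P_0$ whose cone has $\gamma$ in its interior in every fiber.

Repeating the argument, we find a finite open cover of $\Omega$ and, for each member, an expression for $\gamma$ in which all of $\mathcal P_1$ has positive coefficients on that member. Average these expressions using elements of $B$ that sum to $1$ and closely approximate a subordinate partition of unity. The new coefficients are positive on $\Omega$, so Lemma \ref{lem:polya} proves the claim.

Choose a nonzero $g_0\in\Lambda_+$ with $g_0\mathcal P_0\subset\HK$, and let $\Gamma_0$ be its Newton polytope. Given $\Gamma$, put $g=g_0\sum_{\lambda\in\Gamma}s_\lambda$, summing over dominant weights. A fraction with denominator in $\Lambda_+$ is bounded exactly when the Newton polytope of its numerator lies in that of its denominator. Hence
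\[\HK_{\Gamma_0+\Gamma}=\{\beta\in\HK:\beta/g\in H\}.\]
Let $\delta=g\sum_{\gamma\in\mathcal P_0}\gamma$. For any $\delta'$ near $\delta$ in this finite-dimensional space, $\delta'/g$ is a combination of $\mathcal P_0$ with coefficients positive on $\Omega$. So $\delta'$ is stably realizable, and hence admissible. The admissible cone is closed and convex by its definition, and we have shown that its interior is nonempty.

If $\beta$ is any interior point, then $\beta-\varepsilon\delta$ is admissible for some $\varepsilon>0$. By Proposition \ref{prop:local}, the image of $\beta/g$ is interior to every $\mathcal P(\omega)$. Now apply the claim and clear denominators.
\end{proof}

\subsection{Points other than the identity}\label{subsec:away}
We prove Proposition \ref{prop:local} for $\omega\ne\one$. The image of $\beta/g$ has nonnegative coordinates by condition (1). So there is nothing more to prove when $\mathcal P(\omega)$ contains all the coordinate vectors. Note that $\sigma$ extends continuously to a map $\Omega\to[0,\infty]$.

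\smallskip\emph{Case 1: $\sigma(\omega)$ is $0$ or $\infty$.} The ratio $\bar h_j/\sigma^j$ lies between two positive constants. If $\sigma(\omega)=0$, take the one-row table \eqref{eq:onerow} with $d_i=2i$, and $d_j=2j+1$ for $j\ne i$. If $\sigma(\omega)=\infty$, take $d_i=2i+1$, and $d_j=2j$ for $j\neq i$. In both cases the image in $H(\omega)$ is the $i$-th coordinate vector.

\smallskip
In the remaining cases, the elementary symmetric polynomials have finite limits at $\omega$. These limits determine a nonzero point $t\in\R^k_{\ge0}$, up to order. Put $a=\min t$ and $b=\max t$. Since $\sigma(\omega)$ is finite and nonzero, we may use the values of the $\gamma_i$ themselves as coordinates on $H(\omega)$.

\smallskip\emph{Case 2: $a<1<b$.} For $0\le r\le c$, take the mixed table with
\[(p_j)=(0,1,\dots,r-1,L),\qquad (q_i)=(L,m-1,\dots,1,0).\]
The summand $\Sym^LV\otimes\Sym^LV^*$ occurs in position $r$. The ratios of the multiplicities grow at most polynomially in $L$. By \eqref{eq:h}, the character of any other summand divided by the character of this one is at most $\max(b^{c-L},a^{L-c})$ at $\omega$. Letting $L\to\infty$ gives the $r$-th coordinate vector.

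\smallskip\emph{Case 3: $b\le1$.} Here $a<1$, so $h_j(t)=O(j^{k-2})$ and $\bar h_j(t)\to0$. Let $d$ be a nonnegative degree sequence of length $s\le c$. Extend it by $d_i=iL$ for $i>s$, and let $L\to\infty$ in \eqref{eq:onerow}. This shows that $\mathcal P(\omega)$ contains
\[\big(\eta_0(d)\bar h_{d_0}(t),\dots,\eta_s(d)\bar h_{d_s}(t),0,\dots,0\big).\]
Now translate $d$ towards $+\infty$. By \eqref{eq:h}, we obtain $\mathcal P(\omega)\supset C(b)$. The cone $C(b)$ spans $\R^{c+1}$.

Approach $\omega$ by points of $\R^k_{>0}$, and rescale each point so that its largest coordinate is exactly $b$. The scale factors tend to $1$. This does not change the limit of $\beta_i/(g\sigma^{2i})$, because every monomial of the numerator and denominator is bounded by a constant times the denominator. By condition (2), the image of $\beta/g$ lies in $C(b)$.

\smallskip\emph{Case 4: $a\ge1$.} Then $\omega$ is the point $t$ of $\R^k_{>0}$. Apply Case 3 at $t^{-1}$ and dualize, using condition (3).

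\subsection{The identity}\label{subsec:identity}
The cone $\mathcal P(\one)$ spans $\HK/\nn\HK$ by Lemma \ref{lem:span}. This fiber records more than the numbers in condition (4). The next lemma shows that the additional invariants are subject to no inequalities.

\begin{lemma}\label{lem:center}
Let $\psi$ be a linear functional on $\HK/\nn\HK$ that is nonnegative on all simple tables. Then $\psi$ is a linear combination of $\mult$ and the functionals $\beta\mapsto\beta_i(\one)$.
\end{lemma}

\begin{proof}
We have $\HK\cong\Lambda^c\oplus I$, by $\beta\mapsto(\beta_1,\dots,\beta_c,K_\beta)$. So $\psi(\beta)=\sum_ir_i\beta_i(\one)+\psi'(K_\beta)$, where $\psi'$ is a functional on $I/\nn I$. We compute $\psi'$ on simple tables.

Let $\Lambda'$ be the real equivariant $K$-ring of $\PP(V)$. It is free over $\Lambda$ on $1,\ell,\dots,\ell^{k-1}$, so $\Lambda'/\nn\Lambda'=K(\PP^{k-1})_\R$. We identify this quotient with the polynomials in $z$ of degree less than $k$, by sending $f$ to the Euler characteristic of $f\ell^z$. Multiplication by $\ell$ becomes $\exp(\partial)$, where $\partial=d/dz$.

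The class $(1-\ell)^n$ is that of the Koszul complex of $\varphi|_\ell$. Hence $\pr_*((1-\ell)^nf)\in I$ for all $f\in\Lambda'$. Composing with $\psi'$ gives a functional on $\Lambda'/\nn\Lambda'$.

By Bott's theorem, a positive multiple $\Theta_Y$ of the class of $\Sc_\alpha(V/\ell)$ satisfies
\[\pr_*(\Theta_Y\ell^e)=\bar s[Y\cup\{e\}]\prod_{y\in Y}(y-e),\]
where the right side is zero for $e\in Y$. So $\Theta_Y$ corresponds to the polynomial $\prod_{y}(y-z)$. Writing $Y\cup d=\{e_0,\dots,e_n\}$, we have
\[K_{\beta[Y,d]}=\pr_*\Big(\Theta_Y\sum_{i=0}^n\frac{\ell^{e_i}}{\prod_{j\ne i}(e_j-e_i)}\Big),\]
and the inner sum is divisible by $(1-\ell)^n$. Let $J=\sum\tau_ie_i$, with $\tau$ uniformly distributed on the standard $n$-simplex. The Hermite-Genocchi formula for divided differences gives
\[\frac1{(1-\exp\partial)^n}\sum_i\frac{\exp(e_i\partial)}{\prod_{j\ne i}(e_j-e_i)}=\frac1{n!}\Big(\frac{\partial}{\exp\partial-1}\Big)^n\,\EE\exp(J\partial).\]
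Only the last factor depends on $Y$ and $d$. Thus $\psi'(K_{\beta[Y,d]})$ is a fixed linear function of the polynomial $\EE\prod_y(y-J-z)$. That is, there are constants $\kappa_s$ with
\[\psi(\beta[Y,d])=\sum_ir_i\eta_i(d)+\sum_{s=0}^{k-1}\kappa_s\,\EE\big[\mathrm e_s(y-J:y\in Y)\big],\]
where $\mathrm e_s$ is the elementary symmetric polynomial.

Suppose that $s\ge1$ is the largest index with $\kappa_s\ne0$, and fix $d$. The right side is a polynomial of degree at most $s$ in the elements of $Y$. Its part of degree $s$ is $\kappa_sf_s$, where $f_s$ is the $s$-th expectation with all $d_i$ set to $0$. We show that $f_s$ takes both signs. First,
\[f_s(1,\dots,1)=\binom{k-1}s\EE(1-J)^s>0,\]
which is enough when $s$ is odd. At $(1,0,\dots,0)$ we have $\EE J^s=s!\,n!/(n+s)!$. So for even $s$,
\[f_s(1,0,\dots,0)=\binom{k-1}{s}\EE J^s-\binom{k-2}{s-1}\EE J^{s-1}=\binom{k-2}{s-1}\Big(\frac{k-1}{n+s}-1\Big)\EE J^{s-1}<0.\]
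Hence $\kappa_sf_s$ is negative on an open cone. Taking $Y$ far out along a general rational ray in this cone makes $\psi(\beta[Y,d])$ negative, which is a contradiction.

Therefore $\psi$ agrees with $\sum r_i\beta_i(\one)+\kappa_0\mult$ on simple tables. By Lemma \ref{lem:span}, the two agree on $\HK$.
\end{proof}

The simple tables give exactly the generators of $C_*$. So any $\psi$ as in Lemma \ref{lem:center} is nonnegative on every table satisfying condition (4). By duality for closed convex cones, the image of such a table lies in $\mathcal P(\one)$. This completes the proofs of Proposition \ref{prop:local} and Theorem \ref{thm:stable}. \qed

\begin{thebibliography}{BSTW25}

\bibitem[AN09]{AN09} G. Aubrun and I. Nechita, \emph{Stochastic domination for iterated convolutions and catalytic majorization}, Ann. Inst. Henri Poincar\'e Probab. Stat. 45 (2009).

\bibitem[BEK13]{BEK13} C. Berkesch, D. Erman and M. Kummini, \emph{Three flavors of extremal Betti tables}, arXiv:1207.5707.

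\bibitem[BF11]{BF11} M. Boij and G. Fl{\o}ystad, \emph{The cone of Betti diagrams of bigraded artinian modules of codimension two}, arXiv:1001.3238.

\bibitem[BS08]{BS08} M. Boij and J. S\"oderberg, \emph{Graded Betti numbers of Cohen-Macaulay modules and the multiplicity conjecture}, J. Lond. Math. Soc. 78 (2008).

\bibitem[BSS12]{BSS12} S. Burgdorf, C. Scheiderer and M. Schweighofer, \emph{Pure states, nonnegative polynomials and sums of squares}, Comment. Math. Helv. 87 (2012).

\bibitem[BSTW25]{BSTW25} L. Baldi, R. Sinn, M. L. Telek and J. Weigert, \emph{Toric extensions of P\'olya's theorem}, arXiv:2511.07342.

\bibitem[EE17]{EE17} D. Eisenbud and D. Erman, \emph{Categorified duality in Boij-S\"oderberg theory and invariants of free complexes}, J. Eur. Math. Soc. 19 (2017).

\bibitem[EFW11]{EFW11} D. Eisenbud, G. Fl{\o}ystad and J. Weyman, \emph{The existence of equivariant pure free resolutions}, Ann. Inst. Fourier 61 (2011).

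\bibitem[EMT03]{EMT03} M. Einsiedler, R. Mouat and S. Tuncel, \emph{When does a submodule of $(\R[x_1,\dots,x_k])^n$ contain a positive element?}, Monatsh. Math. 140 (2003).

\bibitem[ES09]{ES09} D. Eisenbud and F.-O. Schreyer, \emph{Betti numbers of graded modules and cohomology of vector bundles}, J. Amer. Math. Soc. 22 (2009).

\bibitem[FL18]{FL18} N. Ford and J. Levinson, \emph{Foundations of Boij-S\"oderberg theory for Grassmannians}, Compos. Math. 154 (2018). Section numbers refer to the September 2016 version of arXiv:1609.03446.

\bibitem[Fl10]{Fl10} G. Fl{\o}ystad, \emph{The linear space of Betti diagrams of multigraded artinian modules}, arXiv:1001.3235.

\bibitem[FLS18]{FLS18} N. Ford, J. Levinson and S. V Sam, \emph{Towards Boij-S\"oderberg theory for Grassmannians: the case of square matrices}, Algebra Number Theory 12 (2018).

\bibitem[Fr20]{Fr20} T. Fritz, \emph{Characterizing the asymptotic and catalytic stochastic orders on topological abelian groups}, arXiv:2004.13655.

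\bibitem[Ha85]{Ha85} D. Handelman, \emph{Positive polynomials and product type actions of compact groups}, Mem. Amer. Math. Soc. 54 (1985), no.~320.

\bibitem[Ko61]{Ko61} B. Kostant, \emph{Lie algebra cohomology and the generalized Borel-Weil theorem}, Ann. of Math. 74 (1961).

\bibitem[SW11]{SW11} S. V Sam and J. Weyman, \emph{Pieri resolutions for classical groups}, J. Algebra 329 (2011); arXiv:0907.4505.

\bibitem[We03]{We03} J. Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
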